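\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\var}{Var}

\title{Inferring the dependence graph density of binary graphical models:
a short martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

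\begin{document}
\maketitle

\begin{abstract}
We study $N$ binary chains, some excitatory and some inhibitory, which interact
in mean field along an unobserved directed Erd\H{o}s--R\'enyi graph. Chevallier,
L\"ocherbach and Ost obtained convergence rates for three statistics of such a
system, from which the edge probability can be estimated. We give a short and
self-contained proof of their theorem, with the same statistics, rates and range
of parameters. Coalescing random walks, couplings and four-point covariance
bounds are replaced by one inequality for sums of squares, which follows from
the orthogonality of martingale differences. The random graph is handled by one
perturbation lemma, applied first to the rows and then to the columns of the
interaction matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

When the components of a large system interact through a dense graph, each edge
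has a very small effect on what is observed. A global feature of the graph, such
as its density, may still be accessible. \citet{DF} showed this for Hawkes
processes coupled through an Erd\H{o}s--R\'enyi graph, by combining an empirical
mean, a spatial variance and a temporal variance. Their method was extended to
partial observations by \citet{Liu}, and central limit theorems are given by
\citet{LXZ}.

\citet{CLO} carried out this program for a discrete time model which allows for
inhibition. Let $\theta=(\theta_{ij})_{1\le i,j\le N}$ have independent
$\mathrm{Ber}(p)$ entries, and split $[N]=\{1,\dots,N\}$ into two deterministic
sets, $\cP_+$ (excitatory) and $\cP_-$ (inhibitory). Given $\theta$ and the
current state $x\in\{0,1\}^N$, the components are updated independently, and
component $i$ takes the value $1$ with probability
\begin{equation}\label{eq:model}
p_{\theta,i}(x)=\mu+\frac{1-\lambda}{N}\Big(\sum_{j\in\cP_+}\theta_{ij}x_j
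+\sum_{j\in\cP_-}\theta_{ij}(1-x_j)\Big).
\end{equation}
Their main theorem gives rates of convergence for three statistics of $T$
successive states. It leads to an estimator of $p$ with rate
$N^{-1/2}+N^{1/2}/T+(\log(T)/T)^{1/2}$.

Their proof, which is the only one we know of, has two long parts. For fixed
$\theta$, the process is represented by backward coalescing random walks.
Couplings of up to four walks yield a seven-case bound on covariances of products
(their Lemma~3.8), which is then summed over space and time (their
Appendices~B--E). The average over $\theta$ is obtained from a block by block
study of the row and column sums of a random resolvent (their Appendices~F
and~H). The later work of \citet{CO} on community detection in this model also
uses that covariance bound.

\paragraph*{Problem formulation}
Our aim is to prove the same theorem without either of these two analyses. We use
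two lemmas instead.

The first, Lemma~\ref{lem:squares}, concerns a fixed $\theta$. Project the
centered process on $n$ orthonormal space-time directions and add up the squares.
The lemma says that the result is within $O(\sqrt n+n/N)$ of an explicit
constant. One direction per component gives the spatial variance, and one
direction per time block gives the temporal variance. Beyond martingale
orthogonality, its proof uses the identity $x^2=x$ on $\{0,1\}$, which removes
the need for fourth moments of the process.

The second, Lemma~\ref{lem:env}, concerns the environment. The two vectors that
we have to understand solve random linear systems. We insert the mean field
solution into the system and note that the residual has independent coordinates.
The lemma says that the error equals this residual to first order. The two
populations need not be treated separately, and no exceptional event has to be
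removed.

Several ingredients come from earlier work. The theorem, and its division into a
limit in $T$ and a limit in $N$ through the quantities \eqref{eq:limits}, are due
to \citet{CLO}, who follow \citet{DF} in this division. Writing the centered
process as a resolvent applied to martingale noise is the usual moving average
representation of an autoregression. It is the basis of \citet{DF}, and
\citet{CLO} use a time-summed form of it for the bias of the temporal variance.
The bound on $\E\|Ge\|^2$ in the proof of Lemma~\ref{lem:env} adapts an estimate
found in both papers. Separating the diagonal of a quadratic form is classical;
see \citet{Whittle} for moment bounds in the independent case. The trapezoidal
window behind \eqref{eq:window} is that of \citet{PR}. Our contribution is the
reduction of the whole theorem to the two lemmas. No result from these
references is used in the proofs.

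The next section fixes the setting and states the theorem.

\section{Model definition, notation and main results}\label{sec:results}

\paragraph*{Model definition}
Let $0<\lambda<1$, $0\le\mu\le\lambda$ and $0\le p\le1$. Let $r_+,r_-\in[0,1]$
have sum $1$. As in \citet{CLO}, the fractions $r^N_\pm=|\cP_\pm|/N$ are assumed
to satisfy
\begin{equation}\label{eq:fractions}
|r^N_\pm-r_\pm|\le K_0/N
\end{equation}
with a universal constant $K_0$. Given $\theta$, the process
$X_t=(X_{i,t})_{i\in[N]}$, $t\in\Z$, is the stationary Markov chain for which the
law of $X_t$ given $X_{t-1}=x$ is $\bigotimes_i\mathrm{Ber}(p_{\theta,i}(x))$.
The stationary law is unique, because some state can be reached from every state
in one step: $(1,\dots,1)$ if $\mu>0$, and $(0,\dots,0)$ if $\mu=0$.

\paragraph*{Notation}
Expectation given $\theta$ is written $\E_\theta$, while $\P$, $\E$ and $\var$
refer to the joint law of $(\theta,X)$. For $u\in\R^N$ we put
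$\bar u=N^{-1}\sum_iu_i$, and $\one=(1,\dots,1)$. The symbols $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ denote the $\ell^2$ norm and scalar product. Set
$\tau_j=\pm1$ for $j\in\cP_\pm$, and
\[
a=1-\lambda,\qquad \rho=r_+-r_-,\qquad D=1-ap\rho\ge\lambda,\qquad \alpha=ap/D.
\]
The letter $K$ stands for constants, not always the same, which are bounded by a
universal polynomial in $1/\lambda$. We write $O(x)$ for a quantity of absolute
value at most $Kx$.

\paragraph*{Main results}
Let $Z_{i,t}=\sum_{s=1}^tX_{i,s}$ and $\bar Z_t=N^{-1}\sum_iZ_{i,t}$, with
$\bar Z_0=0$. The spatio-temporal mean, the spatial variance and the temporal
variance of \citet{CLO} are
\begin{gather*}
\hat m=\frac{\bar Z_T}{T},\qquad
\hat v=\frac{(T+1)N}{T^3}\Big[\frac1N\sum_{i=1}^NZ_{i,T}^2
-\frac{T}{T+1}\big(\bar Z_T+\bar Z_T^2\big)\Big],\\
\hat w=2\cW_{2\Delta}-\cW_\Delta,\qquad\text{where}\qquad
\cW_b=\frac NT\sum_{k=1}^{\lfloor T/b\rfloor}
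\big(\bar Z_{kb}-\bar Z_{(k-1)b}-b\hat m\big)^2 .
\end{gather*}

\begin{theorem}[{\citealp[Theorem~2.1]{CLO}}]\label{thm:main}
There is a constant $K$, depending only on $\lambda$, with the following
property. For every $\varepsilon\in(0,1)$ and all integers $N\ge1$, $T\ge2$ and
$1\le\Delta\le\lfloor T/2\rfloor$,
\begin{align}
\P(|\hat m-m|\ge\varepsilon)&\le\frac K\varepsilon
\Big(\frac1{\sqrt{TN}}+\frac1N\Big),\label{eq:main:m}\\
\P(|\hat v-v|\ge\varepsilon)&\le\frac K\varepsilon
\Big(\frac{\sqrt N}T+\frac1{\sqrt N}\Big),\label{eq:main:v}\\
\P(|\hat w-w|\ge\varepsilon)&\le\frac K\varepsilon
\Big(\frac1N+\frac{(1-\lambda)^\Delta}{\Delta}+\sqrt{\frac\Delta T}\Big),
\label{eq:main:w}
\end{align}
where
\begin{equation}\label{eq:mvw}
m=\frac{\mu+apr_-}{D},\quad
v=a^2p(1-p)\big((m-r_-)^2+r_+r_-\big),\quad
w=m(1-m)\frac{1+4a^2p^2r_+r_-}{D^2}.
\end{equation}
\end{theorem}

Our constant is polynomial in $1/\lambda$. It therefore stays bounded as
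$\lambda\to1$, whereas the constant of the original proof diverges. For
completeness, we also derive the consequence for the parameters.

\begin{corollary}\label{cor:parameters}
Let $0<\mu<\lambda$ and $p,r_+\in(0,1)$. Suppose that $r_+\ge1/2$ or that
$\rho^2w\ge4r_+r_-m(1-m)$. There are an explicit map $\Phi$, depending only on
$r_+$, and a constant $C=C(\mu,\lambda,p,r_+)$ such that, for
$\varepsilon,N,T,\Delta$ as above,
\[
\P\big(\|\Phi(\hat m,\hat v,\hat w)-(\mu,\lambda,p)\|_\infty\ge\varepsilon\big)
\le\frac C\varepsilon\Big(\frac{\sqrt N}T+\frac1{\sqrt N}
+\frac{(1-\lambda)^\Delta}\Delta+\sqrt{\frac\Delta T}\Big).
\]
\end{corollary}

For large $T$, the choice $\Delta=\lceil\log(T)/(2|\log a|)\rceil$ gives the rate
quoted in the introduction.

\begin{remark}
Corollary~2.4 of \citet{CLO} is stated with a constant depending on $\lambda$
alone. A dependence on $p$ cannot be avoided at this step: for fixed $N$ and $T$,
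the sample converges in law as $p\to0$ to independent $\mathrm{Ber}(\mu)$
variables, whatever the value of $\lambda$. This does not affect
Theorem~\ref{thm:main}.
\end{remark}

\subsection{Heuristics for the three limits}

We first record some exact identities. We have $0\le m\le1$, since
$D-\mu-apr_-=1-\mu-apr_+\ge\lambda-\mu$. Moreover $1+\rho\alpha=1/D$, and
\eqref{eq:mvw} can be rewritten as
\begin{equation}\label{eq:mvw2}
\begin{aligned}
m&=\mu+ap\big(r_+m+r_-(1-m)\big),\\
v&=a^2p(1-p)\big(r_+m^2+r_-(1-m)^2\big),\\
w&=m(1-m)(1+2\rho\alpha+\alpha^2).
\end{aligned}
\end{equation}
For the last line, write
$1+2\rho\alpha+\alpha^2=(1+\rho\alpha)^2+(1-\rho^2)\alpha^2$ and use
$1-\rho^2=4r_+r_-$.

These formulas suggest the proof. If all components had activity $m$, then
component $i$ would respond with probability $p_{\theta,i}(m\one)$. Over the
choice of $\theta$, this response has mean close to $m$ and variance close to
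$v/N$. Next, a unit fluctuation of component $j$ has a cumulative effect close to
$1+\alpha\tau_j$ on the total activity. Averaging the square of this effect over
$j$, and multiplying by the variance $m(1-m)$ of one update, gives $w$.

\paragraph*{Organization of the rest of the paper}
Section~\ref{sec:martingale} proves the inequality for sums of squares.
Section~\ref{sec:key} deduces Theorem~\ref{thm:main} from two propositions, which
are proved in Appendices~\ref{app:time} and~\ref{app:env}.
Corollary~\ref{cor:parameters} is proved in Appendix~\ref{app:inversion}.

\section{Forward martingale scheme}\label{sec:martingale}

In this section $\theta$ is an arbitrary fixed matrix with entries in $\{0,1\}$.

\subsection{Martingale representation}

Formula \eqref{eq:model} defines an affine map $p_\theta:\R^N\to\R^N$ whose
linear part is
\[
B_{ij}=a\tau_j\theta_{ij}/N.
\]
If a matrix $G$ satisfies $|G_{ij}|\le a/N$, as $B$ and $B^\top$ do, then its
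absolute row sums, its absolute column sums and its Frobenius norm are at most
$a$. Hence, for the operator norms on $\ell^1$, $\ell^2$ and $\ell^\infty$,
\begin{equation}\label{eq:norms}
\|G\|_{\rm op}\le a,\qquad \|(I-G)^{-1}\|_{\rm op}\le1/\lambda .
\end{equation}

Put $\pi=\E_\theta X_0$ and $\sigma_i^2=\pi_i(1-\pi_i)$. Stationarity gives
$\pi=p_\theta(\pi)$. Therefore the centered process $Y_t=X_t-\pi$ satisfies
\begin{equation}\label{eq:ar}
Y_t=\xi_t+\eta_t,\qquad\text{where}\quad
\xi_t=X_t-p_\theta(X_{t-1}),\quad \eta_t=BY_{t-1}.
\end{equation}
All coordinates of $Y_t$, $\xi_t$ and $\eta_t$ lie in $[-1,1]$.

Order the sites $z=(i,t)$ of $\cZ=[N]\times\Z$ first by time and then by
component, and let $\cF_z=\sigma(X_{z'}:z'<z)$. The updates made at a given time
are conditionally independent, so $\E_\theta[\xi_z\mid\cF_z]=0$. Thus $(\xi_z)$
is a single martingale difference sequence, indexed by space and time together.
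If each $h_z$ is $\cF_z$-measurable and $\sum_z\sup|h_z|<\infty$, the variables
$h_z\xi_z$ are orthogonal, and
\begin{equation}\label{eq:orth}
\E_\theta\Big[\Big(\sum_zh_z\xi_z\Big)^2\Big]\le\sum_z\E_\theta[h_z^2].
\end{equation}

We view $f\in\ell^1(\cZ)$ as a sequence of vectors $f_t\in\R^N$, and write
$Y(f)=\sum_zf_zY_z$ and $\xi(f)=\sum_zf_z\xi_z$. Define
\[
(Lf)_t=B^\top f_{t+1},\qquad R=(I-L)^{-1}=\sum_{k\ge0}L^k .
\]
By \eqref{eq:norms}, $L$ has norm at most $a$ and $R$ has norm at most
$1/\lambda$, both on $\ell^1(\cZ)$ and on $\ell^2(\cZ)$.

\begin{lemma}\label{lem:linear}
For every $f\in\ell^1(\cZ)$,
\[
Y(f)=\xi(Rf)\qquad\text{and}\qquad\E_\theta[Y(f)^2]\le\lambda^{-2}\|f\|^2 .
\]
In particular, $\E_\theta[\eta_z^2]\le\lambda^{-2}/N$ for every $z\in\cZ$.
\end{lemma}

\begin{proof}
By \eqref{eq:ar}, $Y(g)=\xi(g)+Y(Lg)$ for all $g\in\ell^1(\cZ)$. Taking $g=Rf$
gives the identity, and \eqref{eq:orth} then gives the bound. Finally,
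$\eta_{i,t}=\sum_jB_{ij}Y_{j,t-1}$ and $\sum_jB_{ij}^2\le1/N$.
\end{proof}

\subsection{Sums of squares}

For $z=(i,t)$, write $\pi_z=\pi_i$ and $\sigma_z=\sigma_i$. Our approximation of
the variance of $Y(f)$ is
\[
V(f)=\sum_z\sigma_z^2\,(Rf)_z^2\le\lambda^{-2}\|f\|^2 .
\]

\begin{lemma}\label{lem:squares}
Let $f^1,\dots,f^n\in\ell^1(\cZ)$ be orthonormal in $\ell^2(\cZ)$. Then
\[
\E_\theta\Big|\sum_{k=1}^n\big(Y(f^k)^2-V(f^k)\big)\Big|
\le\frac4{\lambda^4}\Big(\sqrt n+\frac nN\Big).
\]
\end{lemma}

\begin{proof}
The array $H_{zz'}=\sum_k(Rf^k)_z(Rf^k)_{z'}$ is symmetric and absolutely
summable, and $H_{zz}\ge0$. We have
$\sum_zH_{zz}=\sum_k\|Rf^k\|^2\le\lambda^{-2}n$ and, by Bessel's inequality,
\[
\sum_{z,z'}H_{zz'}^2=\sum_{k,l}\langle R^*Rf^k,f^l\rangle^2
\le\sum_k\|R^*Rf^k\|^2\le\lambda^{-4}n .
\]
By Lemma~\ref{lem:linear}, the sum to be estimated is
\[
S=\sum_zH_{zz}(\xi_z^2-\sigma_z^2)+2\sum_z\xi_z\sum_{z'<z}H_{zz'}\xi_{z'} .
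\]
Since $X_z^2=X_z$, we have $Y_z^2=\sigma_z^2+(1-2\pi_z)Y_z$. Comparing with
$Y_z^2=(\xi_z+\eta_z)^2$ gives
\[
\xi_z^2-\sigma_z^2=(1-2\pi_z)Y_z-2\eta_z\xi_z-\eta_z^2 .
\]
Hence $S=S_1+2S_2-S_3$, where
\[
S_1=\sum_zH_{zz}(1-2\pi_z)Y_z,\qquad S_2=\sum_zh_z\xi_z,\qquad
S_3=\sum_zH_{zz}\eta_z^2,
\]
and $h_z=\sum_{z'<z}H_{zz'}\xi_{z'}-H_{zz}\eta_z$ is $\cF_z$-measurable.

Lemma~\ref{lem:linear} gives $\E_\theta[S_1^2]\le\lambda^{-6}n$ and
$\E_\theta|S_3|\le\lambda^{-4}n/N$. By \eqref{eq:orth} and $|\eta_z|\le1$, we
have $\E_\theta[h_z^2]\le2\sum_{z'\le z}H_{zz'}^2$. A second use of
\eqref{eq:orth} gives $\E_\theta[S_2^2]\le2\lambda^{-4}n$. The result follows,
because $1+2\sqrt2\le4$.
\end{proof}

\section{Key steps and proof of Theorem~\ref{thm:main}}\label{sec:key}

Let $c=(I-B^\top)^{-1}\one$. We compare the three statistics with the following
functions of $\theta$:
\begin{equation}\label{eq:limits}
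m^N_\infty=\bar\pi,\qquad v^N_\infty=\|\pi-\bar\pi\one\|^2,\qquad
w^N_\infty=\frac1N\sum_{i=1}^Nc_i^2\sigma_i^2 .
\end{equation}

\begin{proposition}\label{prop:time}
For every $\theta$, and for $N,T,\Delta$ as in Theorem~\ref{thm:main},
\begin{align}
\E_\theta|\hat m-m^N_\infty|&\le\frac K{\sqrt{TN}},\label{eq:time:m}\\
\E_\theta|\hat v-v^N_\infty|&\le
K\Big(\frac{\sqrt N}T+\frac N{T^2}+\sqrt{\frac{v^N_\infty}T}\Big),
\label{eq:time:v}\\
\E_\theta|\hat w-w^N_\infty|&\le
K\Big(\frac1N+\frac{a^\Delta}\Delta+\sqrt{\frac\Delta T}\Big).\label{eq:time:w}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:env}
For every $N\ge1$,
\[
\E|m^N_\infty-m|\le\frac KN,\qquad
\E|v^N_\infty-v|\le\frac K{\sqrt N},\qquad
\E|w^N_\infty-w|\le\frac KN .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequalities \eqref{eq:main:m} and \eqref{eq:main:w} follow from the two
propositions and Markov's inequality. Inequality \eqref{eq:main:v} holds with
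$K=1$ when $\sqrt N>T$, so assume $\sqrt N\le T$. Then $N/T^2\le\sqrt N/T$. Since
$v\le1$ by \eqref{eq:mvw2}, Proposition~\ref{prop:env} gives
$\E\sqrt{v^N_\infty}\le(\E v^N_\infty)^{1/2}\le K$. Also
$2/\sqrt T\le\sqrt N/T+1/\sqrt N$. The two propositions thus yield
$\E|\hat v-v|\le K(\sqrt N/T+1/\sqrt N)$, and Markov's inequality applies again.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Chevallier, L\"ocherbach and Ost(2024)]{CLO}
Chevallier, J., L\"ocherbach, E. and Ost, G. (2024).
Inferring the dependence graph density of binary graphical models in high
dimension. arXiv:2406.07066.

\bibitem[Chevallier and Ost(2024)]{CO}
Chevallier, J. and Ost, G. (2024).
Community detection for binary graphical models in high dimension.
arXiv:2411.15627.

\bibitem[Delattre and Fournier(2016)]{DF}
Delattre, S. and Fournier, N. (2016).
Statistical inference versus mean field limit for Hawkes processes.
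\emph{Electron. J. Stat.} \textbf{10} 1223--1295.

\bibitem[Liu(2020)]{Liu}
Liu, C. (2020).
Statistical inference for a partially observed interacting system of Hawkes
processes. \emph{Stochastic Process. Appl.} \textbf{130} 5636--5694.

\bibitem[Liu, Xu and Zhang(2026)]{LXZ}
Liu, C., Xu, L. and Zhang, A. (2026).
Central limit theorem for a partially observed interacting system of Hawkes
processes I: subcritical case. arXiv:2601.01189.

\bibitem[Politis and Romano(1995)]{PR}
Politis, D. N. and Romano, J. P. (1995).
Bias-corrected nonparametric spectral estimation.
\emph{J. Time Ser. Anal.} \textbf{16} 67--103.

\bibitem[Whittle(1960)]{Whittle}
Whittle, P. (1960).
Bounds for the moments of linear and quadratic forms in independent variables.
\emph{Theory Probab. Appl.} \textbf{5} 302--305.

\end{thebibliography}

\appendix

\section{Temporal convergences}\label{app:time}

Here we prove Proposition~\ref{prop:time}. The matrix $\theta$ is fixed, and
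$\zeta=T^{-1}\sum_{t=1}^TY_t$.

\subsection{Proof of Equation \eqref{eq:time:m}}

For $u\in\R^N$, apply Lemma~\ref{lem:linear} with $f_t=u/T$ for $1\le t\le T$ and
$f_t=0$ otherwise. This gives the first of the bounds
\begin{equation}\label{eq:zeta}
\E_\theta[\langle u,\zeta\rangle^2]\le\frac{K\|u\|^2}T,\qquad
\E_\theta[\bar\zeta^{\,2}]\le\frac K{TN},\qquad
\E_\theta\|\zeta\|^2\le\frac{KN}T .
\end{equation}
The second is the case $u=\one/N$, and the third follows by summing over the
coordinate vectors. Since $\hat m-m^N_\infty=\bar\zeta$, this proves
\eqref{eq:time:m}.\qed

\subsection{Proof of Equation \eqref{eq:time:v}}

With $\hat\pi_i=Z_{i,T}/T$, the definition of $\hat v$ reads
\[
\hat v=\|\hat\pi-\hat m\one\|^2-\frac1T\sum_i\hat\pi_i(1-\hat\pi_i).
\]
Substituting $\hat\pi=\pi+\zeta$ and expanding, we get
\begin{equation}\label{eq:vhat}
\hat v-v^N_\infty=\frac1T\sum_i(T\zeta_i^2-\sigma_i^2)
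+\langle u,\zeta\rangle-N\bar\zeta^{\,2}+\frac{\|\zeta\|^2}T,
\end{equation}
where $u=2(\pi-\bar\pi\one)-(\one-2\pi)/T$. As
$\|u\|\le2\sqrt{v^N_\infty}+\sqrt N/T$, it follows from \eqref{eq:zeta} that the
last three terms have $L^1$ norm at most the right-hand side of
\eqref{eq:time:v}.

For the first term, let $f^i$ be $T^{-1/2}$ times the indicator of
$\{i\}\times\{1,\dots,T\}$. These $N$ functions are orthonormal, and
$Y(f^i)^2=T\zeta_i^2$. Moreover $\|Lf^i\|^2=\sum_jB_{ij}^2\le1/N$ and
$Rf^i-f^i=RLf^i$. By the Cauchy--Schwarz inequality,
\[
|V(f^i)-\sigma_i^2|
=\Big|\sum_z\sigma_z^2\big((Rf^i)_z^2-(f^i_z)^2\big)\Big|
\le\|Rf^i-f^i\|\,\|Rf^i+f^i\|\le\frac K{\sqrt N}.
\]
Lemma~\ref{lem:squares} with $n=N$ now shows that the first term of
\eqref{eq:vhat} has $L^1$ norm at most $K\sqrt N/T$.\qed

\subsection{Proof of Equation \eqref{eq:time:w}}

\emph{Step 1: fluctuations.}
Fix an integer $1\le b\le T$ and put $n=\lfloor T/b\rfloor$. For $1\le k\le n$,
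let $f^k$ be $(Nb)^{-1/2}$ times the indicator of
$[N]\times\{(k-1)b+1,\dots,kb\}$. These functions are orthonormal. The number
$V_b=V(f^k)\le\lambda^{-2}$ does not depend on $k$, because $R$ commutes with
time shifts. With $y_k=Y(f^k)$ and $y=\sqrt{Nb}\,\bar\zeta$, we have
$\cW_b=(b/T)\sum_k(y_k-y)^2$. Hence
\[
\cW_b-V_b=\frac bT\sum_k(y_k^2-V_b)+\frac bT\Big(ny^2-2y\sum_ky_k\Big)
-\Big(1-\frac{nb}T\Big)V_b .
\]
The first term is controlled by Lemma~\ref{lem:squares}. We have
$\E_\theta[y^2]\le K/n$ by \eqref{eq:zeta}, and
$\E_\theta[(\sum_ky_k)^2]\le Kn$ by Lemma~\ref{lem:linear}. So the second term
has $L^1$ norm at most $Kb/T$. The same bound holds for the third term, since
$0\le T-nb<b$. Therefore
\begin{equation}\label{eq:fluct}
\E_\theta|\cW_b-V_b|\le\frac{Kb}T\Big(\sqrt n+\frac nN\Big)
\le K\Big(\sqrt{\frac bT}+\frac1N\Big).
\end{equation}

\emph{Step 2: bias.}
For $k\ge0$ let $u^k=(B^\top)^k\one$, so that $\|u^k\|_\infty\le a^k$ and
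$c=\sum_{k\ge0}u^k$. The numbers $\Gamma_{kl}=N^{-1}\sum_i\sigma_i^2u^k_iu^l_i$
satisfy $|\Gamma_{kl}|\le a^{k+l}$. By the definition of $R$,
\[
(Rf^1)_t=(Nb)^{-1/2}\sum_{k\ge0:\ 1\le t+k\le b}u^k .
\]
Exactly $(b-|k-l|)_+$ integers $t$ have both $t+k$ and $t+l$ in $\{1,\dots,b\}$.
Thus
\[
V_b=\sum_{k,l\ge0}\Gamma_{kl}\Big(1-\frac{|k-l|}b\Big)_+,
\qquad\text{while}\qquad w^N_\infty=\sum_{k,l\ge0}\Gamma_{kl}.
\]
For $x\ge0$ we have
\begin{equation}\label{eq:window}
1-2(1-x/2)_++(1-x)_+=\min\{(x-1)_+,1\}.
\end{equation}
Taking $x=|k-l|/\Delta$ gives
\[
|w^N_\infty-2V_{2\Delta}+V_\Delta|
\le\sum_{k,l\ge0}a^{k+l}\frac{(|k-l|-\Delta)_+}\Delta
=\frac{2a^\Delta}\Delta\sum_{l\ge0}a^{2l}\sum_{j\ge1}ja^j
\le\frac{2a^\Delta}{\lambda^3\Delta}.
\]
Together with \eqref{eq:fluct} for $b=\Delta$ and $b=2\Delta$, this proves
\eqref{eq:time:w}.\qed

\section{Proof of Proposition~\ref{prop:env}}\label{app:env}

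\subsection{A perturbation lemma}

\begin{lemma}\label{lem:env}
Let $G$ be a random $N\times N$ matrix with $|G_{ij}|\le a/N$, and let $e$ be a
random vector with $\E e_i=O(1/N)$ and $\var(e_i)=O(1/N)$ for all $i$. Assume
that the $N$ pairs $((G_{ij})_{j\in[N]},e_i)$, $i\in[N]$, are independent. Then
the solution $d$ of $d=Gd+e$ satisfies, for every deterministic $u\in\R^N$,
\begin{equation}\label{eq:env}
\E\|d-e\|^2\le\frac KN,\qquad \E\|d\|^2\le K,\qquad
\E[\langle u,d\rangle^2]\le K\|u\|_\infty^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\E[e_i^2]\le K/N$ and, by independence,
\begin{equation}\label{eq:ue}
\E[\langle u,e\rangle^2]=\sum_ju_j^2\var(e_j)+\Big(\sum_ju_j\E e_j\Big)^2
\le K\|u\|_\infty^2 .
\end{equation}
Row $i$ of $G$ is independent of $(e_j)_{j\ne i}$. Conditioning on this row, we
may apply \eqref{eq:ue} with $u_i=0$ and $u_j=G_{ij}$ for $j\ne i$. This gives
\[
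\E[(Ge)_i^2]\le2\E\Big[\Big(\sum_{j\ne i}G_{ij}e_j\Big)^2\Big]
+\frac{2\E[e_i^2]}{N^2}\le\frac K{N^2},
\]
so that $\E\|Ge\|^2\le K/N$. Now $d-e=(I-G)^{-1}Ge$ and $d=(I-G)^{-1}e$, so the
first two bounds follow from \eqref{eq:norms}. The third follows from the first,
from \eqref{eq:ue}, and from
$\langle u,d-e\rangle^2\le N\|u\|_\infty^2\|d-e\|^2$.
\end{proof}

\subsection{Rows: the limits $m$ and $v$}

Since $\pi=p_\theta(\pi)$, the vector $d=\pi-m\one$ solves $d=Bd+e$ with
$e=p_\theta(m\one)-m\one$, that is,
\[
e_i=\mu-m+\frac aN\Big(m\sum_{j\in\cP_+}\theta_{ij}
+(1-m)\sum_{j\in\cP_-}\theta_{ij}\Big).
\]
Both $e_i$ and row $i$ of $B$ are functions of row $i$ of $\theta$. By
\eqref{eq:fractions} and \eqref{eq:mvw2},
\begin{equation}\label{eq:moments}
\E e_i=O(1/N),\qquad \var(e_i)=v/N+O(1/N^2).
\end{equation}
Hence \eqref{eq:env} holds. With $u=\one/N$ it gives $\E[\bar d^{\,2}]\le K/N^2$.
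This proves the bound on $m^N_\infty-m=\bar d$.

Next, $v^N_\infty=\|d\|^2-N\bar d^{\,2}$, so that
\[
v^N_\infty-v=\big(\|e\|^2-v\big)+\langle d-e,d+e\rangle-N\bar d^{\,2}.
\]
By \eqref{eq:env} and the Cauchy--Schwarz inequality, the last two terms have
$L^1$ norm at most $K/\sqrt N$. The first term has mean $O(1/N)$ by
\eqref{eq:moments}. To bound its variance, note that $e_i-\E e_i$ is a sum of $N$
independent centered variables bounded by $1/N$, so its fourth moment is at most
$3/N^2$. Thus $\var(\|e\|^2)\le\sum_i\E[e_i^4]\le K/N$. This proves the bound on
$v^N_\infty-v$.

\subsection{Columns: the limit $w$}

Put $\gamma_j=1+\alpha\tau_j$. Since $c=\one+B^\top c$, the vector $d'=c-\gamma$
solves $d'=B^\top d'+e'$ with $e'=\one+B^\top\gamma-\gamma$, that is,
\[
e'_j=a\tau_j\Big(\frac1N\sum_i\theta_{ij}\gamma_i-\frac pD\Big).
\]
Both $e'_j$ and row $j$ of $B^\top$ are functions of column $j$ of $\theta$. We
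have $\|\gamma\|_\infty\le1+a/\lambda=1/\lambda$, so $\var(e'_j)=O(1/N)$. By
\eqref{eq:fractions}, $\bar\tau=\rho+O(1/N)$. Hence
$\bar\gamma=1+\alpha\bar\tau=1/D+O(1/N)$, and $\E e'_j=O(1/N)$. Therefore
\eqref{eq:env} also holds for $d'$ and $e'$.

Let $F(x,y)=x^2y(1-y)$, so that $w^N_\infty=N^{-1}\sum_iF(c_i,\pi_i)$. By
\eqref{eq:norms}, $\|c\|_\infty\le1/\lambda$. The points $(c_i,\pi_i)$ and
$(\gamma_i,m)$ thus lie in the rectangle $[-1/\lambda,1/\lambda]\times[0,1]$, on
which the first and second derivatives of $F$ are bounded by $K$. Taylor's
formula gives
\[
w^N_\infty=\frac1N\sum_iF(\gamma_i,m)
+\frac{\langle u',d'\rangle+\langle u,d\rangle+O(\|d'\|^2+\|d\|^2)}N ,
\]
where $u'_i=\partial_xF(\gamma_i,m)$ and $u_i=\partial_yF(\gamma_i,m)$ are
deterministic and bounded by $K$. By \eqref{eq:env}, the numerator has $L^1$ norm
at most $K$. Finally, by \eqref{eq:mvw2},
\[
\frac1N\sum_iF(\gamma_i,m)=m(1-m)(1+2\alpha\bar\tau+\alpha^2)=w+O(1/N).
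\]
This completes the proof of Proposition~\ref{prop:env}, and with it the proof of
Theorem~\ref{thm:main}.\qed

\section{Inversion of the limit map}\label{app:inversion}

\begin{proof}[Proof of Corollary~\ref{cor:parameters}]
Here $0<m<1$ and $\alpha>0$. By \eqref{eq:mvw2},
\[
(\alpha+\rho)^2=\frac w{m(1-m)}-(1-\rho^2).
\]
If $\rho\ge0$, then $\alpha+\rho>0$. If $\rho<0$, the hypothesis reads
$|\rho|\,|\alpha+\rho|\ge1-\rho^2$, whereas
$|\rho|(\alpha+\rho)=1-\rho^2-1/D<1-\rho^2$. This forces $\alpha+\rho<0$. Taking
the sign $+$ when $r_+\ge1/2$ and the sign $-$ otherwise, we recover in turn
$\alpha$, $q=ap$ and the three parameters:
\begin{gather*}
\alpha=-\rho\pm\sqrt{\frac w{m(1-m)}-4r_+r_-},\qquad
q=\frac\alpha{1+\rho\alpha},\\
\frac1p=1+\frac v{q^2((m-r_-)^2+r_+r_-)},\qquad
\lambda=1-\frac qp,\qquad \mu=m(1-\rho q)-qr_- .
\end{gather*}
Let $\Phi$ be given by these formulas where they make sense, and let it be $0$
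elsewhere. At the true point $(m,v,w)$ the radicand is positive and no
denominator vanishes, so $\Phi$ is Lipschitz near that point. Hence there is
$\delta\in(0,1)$, depending on $(\mu,\lambda,p,r_+)$, such that for every
$\varepsilon\in(0,1)$,
\[
\|(\hat m,\hat v,\hat w)-(m,v,w)\|_\infty<\delta\varepsilon
\quad\Longrightarrow\quad
\|\Phi(\hat m,\hat v,\hat w)-(\mu,\lambda,p)\|_\infty<\varepsilon .
\]
It remains to apply Theorem~\ref{thm:main} with $\delta\varepsilon$ in place of
$\varepsilon$.
\end{proof}

\end{document}
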